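\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cC}{\mathcal{C}}

\title{Nearly Tight Bounds for Secondary Spectrum Auctions\\ in the Physical Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider auctions in which $n$ wireless links bid for bundles of $k$ channels, and links may share a channel if their SINR constraints hold. Valuations are arbitrary and are accessed by demand queries. Hoefer, Kesselheim and V\"ocking gave an $O(\sqrt{k}\log^2 n)$-approximation in general metrics, both with power control and with fixed powers. We ask whether the ratio has to depend on the network at all.

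With power control it does not. We give an $O(\sqrt{k})$-approximation in every metric space, and a mechanism with the same ratio that is truthful in expectation. This matches ordinary combinatorial auctions. With uniform power a dependence is unavoidable, and we determine it almost exactly. We give an $O(\sqrt{k\log n})$-approximation and prove a lower bound of $\sqrt{k}\,(\log n)^{1/2-o(1)}$ for all algorithms with polynomial communication.
\end{abstract}

\section{Introduction}

A secondary spectrum market sells local, short-term rights to use wireless channels. Unlike an item in an ordinary combinatorial auction, a channel can be sold many times, as long as its buyers do not disturb each other too much. Hoefer, Kesselheim and V\"ocking~\cite{HKV} began the study of welfare maximization in such markets for general valuations. Their main results concern the physical model of interference.

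In this model each bidder $v$ is a \emph{link} with a sender $s_v$ and a receiver $r_v$ in a metric space. Its length is $\ell_v=d(s_v,r_v)>0$. Fix constants $\alpha,\beta>0$ and a noise level $\nu\ge0$. A set $S$ of links is \emph{feasible} under powers $p_v>0$ if
\begin{equation}\label{eq:sinr}
 \frac{p_v}{\ell_v^\alpha}\ \ge\ \beta\Bigl(\nu+\sum_{u\in S\setminus\{v\}}\frac{p_u}{d(s_u,r_v)^\alpha}\Bigr)\qquad\text{for all }v\in S.
\end{equation}
With \emph{power control}, the algorithm chooses the powers on each channel. With \emph{fixed powers}, they are prescribed. The usual choices are $p_v=\ell_v^{\xi\alpha}$, called uniform power for $\xi=0$, mean power for $\xi=1/2$, and linear power for $\xi=1$.

\begin{problem}[Spectrum Auction in the Physical Model]
Given a set $V$ of $n\ge2$ links, $k$ channels, and values $b_{v,T}\in\mathbb N$ for $T\subseteq[k]$ with $b_{v,\emptyset}=0$, choose bundles $T_v$ maximizing $\sum_v b_{v,T_v}$ such that $\{v\mid j\in T_v\}$ is feasible for every channel $j$.
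\end{problem}

We write $\OPT$ for the optimal welfare. Valuations need not be monotone. A \emph{demand query} presents channel prices to a bidder and returns a bundle that maximizes value minus price, together with its value. The numbers $d(\cdot,\cdot)^\alpha$, $\beta$ and $\nu$ are given as rationals. The constants in our upper bounds depend only on $\alpha$ and $\beta$.

\subsection{Our contribution}

The ratio obtained in~\cite{HKV} is $O(\sqrt k\log^2n)$ for both variants. If $\beta>1$ and all links coincide, the problem is an ordinary combinatorial auction, so a ratio of $k^{1/2-\varepsilon}$ requires exponential communication~\cite{Nisan}. The natural target is therefore $O(\sqrt k)$. We show that it is attainable in one variant and not in the other.

\emph{With power control, we give a deterministic $O(\sqrt k)$-approximation in every metric space} (Theorem~\ref{thm:pc}). It yields a mechanism that is truthful in expectation (Theorem~\ref{thm:mech}). Earlier algorithms fix a conflict graph and derive an LP from it. We first solve an LP that has variables for pairs of links, and then build an edge-weighted conflict graph from its solution. In this graph the whole fractional weight entering a vertex is constant, so one round of conflict resolution is enough.

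\emph{With uniform power, we give a deterministic $O(\sqrt{k\log n})$-approximation in every metric space} (Theorem~\ref{thm:uniform}). No assumption on the noise is needed.

\emph{The latter bound is tight up to a factor $(\log n)^{o(1)}$} (Theorem~\ref{thm:lower}). The lower bound is unconditional. It holds for randomized algorithms with polynomial communication, for every $\beta>1$, and for every fixed $\xi\in[0,1)$. In terms of $k$ alone it reads $k^{2/3-o(1)}$. Thus the auction with uniform or mean power is strictly harder to approximate than the auction with power control.

We do not obtain a truthful mechanism for uniform power, and we do not improve the upper bounds for $0<\xi<1$.

\medskip\noindent\textbf{Outline.} Section~\ref{sec:pc} treats power control and Section~\ref{sec:uniform} treats uniform power. The lower bound is in Section~\ref{sec:hard} and the mechanism in Section~\ref{sec:mech}. Notation introduced within a section is local to it.

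\subsection{Related Work}

For power control, \cite{HKV} also gives $O(\sqrt k\log n)$ in fading metrics, that is, when $\alpha$ exceeds the doubling dimension. Halld\'orsson, Holzer, Mitra and Wattenhofer~\cite{HHMW} showed that the inductive independence number is constant for $0<\xi\le1$, which gives $O(\sqrt k\log n)$ for these powers. Halld\'orsson and Tonoyan~\cite{HT15,HT18} obtained $O(\sqrt k\log^*\Gamma)$ for power control in fading metrics, where $\Gamma$ is the ratio of the longest to the shortest link. They also showed that conflict graphs defined by a fixed pairwise rule cannot do better and give no comparable result in general metrics. Our graphs avoid this obstacle because they depend on the LP solution. In general metrics we know of no earlier bound below $O(\sqrt k\log n)$ for power control or for uniform power. Restricted valuations are studied in~\cite{HK12,HK13}. For one channel, constant ratios are known for unit values with power control~\cite{K11,K12} and for arbitrary values with linear power~\cite{HM}.

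We use several ideas from earlier work. Splitting bundles by size, rounding with conflict resolution, and bidder-specific prices come from~\cite{HKV}. Lemma~\ref{lem:suff} is Kesselheim's power assignment~\cite{K11}, with an arbitrary order in place of the order by length. A converse for the length order in fading metrics appears in~\cite{HT15}. Constraint~\eqref{P4} is modeled on completion-time inequalities in scheduling~\cite{Queyranne}. Lemma~\ref{lem:sweep} combines an averaging argument used in~\cite{HM} with the Ptolemy inequality, as in the potential theory of quasi-metric kernels~\cite{FNV}. The lower bound extends Nisan's reduction~\cite{Nisan}. It uses partitions of the kind constructed for a fixed number of classes by Gargano, K\"orner and Vaccaro~\cite{GKV}; see also Alon and Alweiss~\cite{AA}. We need a growing number of classes and use Behrend's sphere argument~\cite{Behrend} for this.

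\section{Power Control}\label{sec:pc}

\subsection{Sparse Sets}

Let $m_v=\ell_v^\alpha$. For links $u,v$, let $d(u,v)$ be the smallest distance between an endpoint of $u$ and an endpoint of $v$. Let $D(u,v)$ be the diameter of the set of all their endpoints. Then $D$ satisfies the triangle inequality. Put
\[
 w(u,v)=\frac{m_u}{\max\{\ell_u,d(u,v)\}^\alpha}\ \ge\ \frac{m_u}{D(u,v)^\alpha}.
\]
Fix a rational $\tau>0$ with $\tau\le4^{-\alpha}$ and $8\beta3^\alpha\tau\le1/(4\beta+2)$.

\begin{definition}
A set $S$ is \emph{sparse} if it has a linear order $\prec$ such that $\sum_{u\prec v}w(u,v)\le\tau$ for all $v\in S$.
\end{definition}

In the next two proofs we write $G(u,v)=d(s_u,r_v)^{-\alpha}$ and $q_v=p_v/m_v$.

\begin{lemma}\label{lem:suff}
A sparse set is feasible under powers that can be computed from its order.
\end{lemma}

\begin{proof}
For $u\prec v$ we have $w(u,v)<1$, and hence $d(u,v)>\ell_u$. Give the last link power $1$. Going backwards, set $p_u=4\beta m_u\sum_{z\succ u}p_zG(z,u)$. The interference at $v$ from later links is then at most $q_v/(4\beta)$. The interference from earlier links is
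\[
 I=4\beta\sum_{z\in S}p_z\sum_{u\prec z,\ u\prec v}m_uG(z,u)G(u,v).
\]
In the inner sum, $d(s_z,r_v)\le d(s_z,r_u)+\ell_u+d(s_u,r_v)\le3\max\{d(s_z,r_u),d(s_u,r_v)\}$. Therefore
\[
 m_uG(z,u)G(u,v)\le3^\alpha G(z,v)\bigl(w(u,z)+w(u,v)\bigr).
\]
It follows that
\[
 I\le8\beta3^\alpha\tau\sum_{z\in S}p_zG(z,v)\le\frac1{4\beta+2}\Bigl(I+q_v+\frac{q_v}{4\beta}\Bigr),
\]
which gives $I\le q_v/(4\beta)$. The total interference is at most $q_v/(2\beta)$. Multiplying all powers by a large enough factor yields~\eqref{eq:sinr}.
\end{proof}

\begin{lemma}\label{lem:nec}
There is a constant $\kappa$ such that every feasible set can be partitioned into $\kappa$ sparse sets.
\end{lemma}

\begin{proof}
Take feasible powers and order the links by non-increasing $q_v$. Let $u\prec v$ and $e=d(u,v)+\ell_u$. Then $w(u,v)\le2^\alpha m_u/e^\alpha$, and some endpoint of $v$ is within distance $e$ of both endpoints of $u$.

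If $d(s_u,r_v)\le2e$, then $q_u\ge q_v$ gives $m_u/e^\alpha\le2^\alpha p_uG(u,v)/q_v$. Otherwise that endpoint is $s_v$, and $2e<d(s_u,r_v)\le e+\ell_v$. Hence $d(s_u,r_v)<2\ell_v$. The constraint at $u$ gives $p_u/m_u\ge\beta p_v/e^\alpha$, so
\[
 \frac{m_u}{e^\alpha}\le\frac{p_u}{\beta p_v}\le\frac{2^\alpha}{\beta}\cdot\frac{p_uG(u,v)}{q_v}.
\]
The constraint at $v$ now shows $\sum_{u\prec v}w(u,v)\le C_0:=4^\alpha\max\{1,1/\beta\}/\beta$. Take $\kappa=\lceil C_0/\tau\rceil$ classes. Process the links in order, and put each into the class from which it receives the least weight.
\end{proof}

\subsection{Our LP relaxation}

A link $z$ \emph{covers} $u$ if $\ell_u\le\ell_z$ and $d(u,z)\le\ell_z$. Let $N(u)$ be the set of links covering $u$. A \emph{ball} is a set $B(z,\rho)=\{u\mid D(z,u)\le\rho\}$. There are at most $n^2$ nonempty balls.

For one channel we use variables $y_v\in[0,1]$ and $y_{uv}\ge0$, where $y_{vv}=y_v$. For $u\neq v$ with $w(u,v)>\tau$ we require $y_{uv}=0$. Writing $r^+=\max\{r,0\}$, the remaining constraints are
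\begin{subequations}
\begin{align}
 \sum_{u\ne v}w(u,v)\,y_{uv}&\le\tau y_v&&\text{for all }v,\label{P1}\\
 \sum_{u:\,z\in N(u)}m_uy_u&\le2m_z&&\text{for all }z,\label{P2}\\
 \sum_{v\in N(u)}\Bigl(y_v-\sum_{z\in N(u)\setminus\{v\}}y_{zv}\Bigr)^+&\le1&&\text{for all }u,\label{P3}\\
 \sum_{v\in B}m_v\Bigl(My_v-\sum_{u\in B}m_uy_{uv}\Bigr)^+&\le M^2&&\text{for all balls $B$ and }M\in\{2^i\mid i\in\mathbb Z\}.\label{P4}
\end{align}
\end{subequations}
Constraint~\eqref{P4} holds automatically if $M\le\min_vm_v$ or $M\ge\sum_vm_v$. With auxiliary variables for the positive parts, this is therefore a linear system of polynomial size. Let $P$ be its projection onto the coordinates $(y_v)_{v\in V}$.

\begin{lemma}\label{lem:valid}
The incidence vector of every sparse set $S$ lies in $P$.
\end{lemma}

\begin{proof}
Set $y_{uv}=1$ if $u,v\in S$ and $u\preceq v$, and $y_{uv}=0$ otherwise. Sparseness gives~\eqref{P1} and the required zeros.

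For~\eqref{P2}, let $v$ be the last link of $S$ covered by $z$. Any other such link $u$ has $d(u,v)\le3\ell_z$, so $m_u\le3^\alpha m_zw(u,v)$. These links contribute at most $3^\alpha\tau m_z\le m_z$, and $m_v\le m_z$.

In~\eqref{P3}, only the first link of $S\cap N(u)$ contributes. In~\eqref{P4}, the contributing links form a prefix of $S\cap B$ with $\sum m_v<M$, and each contributes at most $m_vM$.
\end{proof}

The relaxation of the auction has one copy of $P$ for each channel:
\begin{equation}\label{eq:lp}
\begin{aligned}
 \text{Max. }\quad&b(x):=\sum_{v}\sum_{T\ne\emptyset}b_{v,T}\,x_{v,T}\\
 \text{s.\,t. }\quad&\sum_Tx_{v,T}\le1,\qquad\sum_{T\ni j}x_{v,T}\le y^j_v,\qquad y^j\in P,\qquad x\ge0.
\end{aligned}
\end{equation}
By Lemmas~\ref{lem:nec} and~\ref{lem:valid}, a feasible allocation scaled by $1/\kappa$ gives a solution. So the LP value is at least $\OPT/\kappa$. The dual has polynomially many variables. Its only large family of constraints is $\pi_v+\sum_{j\in T}\phi_{v,j}\ge b_{v,T}$, which is separated by a demand query to $v$ at prices $\phi_{v,j}$. The ellipsoid method~\cite{GLS} thus finds an optimal solution of polynomial support in polynomial time.

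\subsection{Conflict Graphs from LP Solutions}

Fix $y\in P$ together with values $y_{uv}$. We first handle pairs in which $v$ does not cover $u$. For these we choose a suitable order.

\begin{lemma}\label{lem:far}
The support of $y$ has an efficiently computable order such that, for every $v$,
\[
 \sum_{u\preceq v}\frac{y_um_u}{D(u,v)^\alpha}\le16\cdot4^\alpha.
\]
\end{lemma}

\begin{proof}
Let $\mu_v=m_vy_v$ and $\mu(X)=\sum_{v\in X}\mu_v$. Let $X$ be a subset of a ball $B$ with $\mu(X)>0$. Apply~\eqref{P4} with $\mu(X)/4<M\le\mu(X)/2$. This gives
\begin{equation}\label{eq:square}
 \sum_{v\in X}m_v\sum_{u\in B}m_uy_{uv}\ \ge\ M\mu(X)-M^2\ \ge\ \mu(X)^2/8.
\end{equation}

Fix a nonempty subset $U$ of the support and a radius $\rho$. Put $B_v=U\cap B(v,\rho)$. Scan the links $v\in U$ with $B_v\ne\emptyset$ by non-increasing $\mu(B_v)$. If $B_v$ meets $B_z$ for an earlier center $z$, assign $v$ to one such $z$. Otherwise make $v$ a center and assign it to itself. Let $X_z$ be the set of links assigned to $z$. The sets $X_z$ are pairwise disjoint, and so are the sets $B_z$ of the centers. Both $X_z$ and $B_z$ lie in $B(z,2\rho)$. By~\eqref{eq:square},
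\begin{align*}
 \sum_{\substack{u,v\in U\\ D(u,v)\le\rho}}\mu_u\mu_v
 \le\sum_z\mu(X_z)\mu(B_z)
 &\le\frac12\sum_z\bigl(\mu(X_z)^2+\mu(B_z)^2\bigr)\\
 &\le8\sum_{v\in U}m_v\sum_{u:\,D(u,v)\le4\rho}m_uy_{uv}.
\end{align*}
Integrate over $\rho>0$ against $\alpha\rho^{-\alpha-1}\,d\rho$. Using~\eqref{P1} and $y_{vv}=y_v$, we get
\[
 \sum_{u,v\in U}\frac{\mu_u\mu_v}{D(u,v)^\alpha}\le8\cdot4^\alpha\sum_{v\in U}m_v\sum_uw(u,v)\,y_{uv}\le16\cdot4^\alpha\mu(U).
\]
Hence some $v\in U$ has $\sum_{u\in U}\mu_u/D(u,v)^\alpha\le16\cdot4^\alpha$. Starting with the whole support, put such a link last, remove it, and repeat.
\end{proof}

For the other pairs we introduce hard conflicts. Say that $v$ \emph{excludes} $u$ if $v\in N(u)$ and $\sum_{z\in N(u)\setminus\{v\}}y_{zv}<y_v/2$.

\begin{lemma}\label{lem:near}
For every $u$, the links $v$ that exclude $u$ satisfy $\sum_vy_v\le2$. For every $v$ with $y_v>0$, the links $u$ that $v$ covers but does not exclude satisfy $\sum_uy_uw(u,v)\le4$.
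\end{lemma}

\begin{proof}
The first claim follows from~\eqref{P3}. For the second, the definition of exclusion bounds the sum by
\[
 \frac2{y_v}\sum_{z\ne v}y_{zv}\sum_{u:\,z\in N(u)}y_uw(u,v).
\]
If $y_{zv}>0$, then $w(z,v)\le4^{-\alpha}$, so $d(z,v)\ge4\ell_z$. Each $u$ covered by $z$ then has $d(u,v)\ge d(z,v)-2\ell_z\ge d(z,v)/2$. By~\eqref{P2}, the inner sum is at most $2^{\alpha+1}w(z,v)$. By~\eqref{P1}, the total is at most $2^{\alpha+2}\tau\le4$.
\end{proof}

\begin{proposition}\label{prop:graph}
There is an integer constant $C$ with the following property. Given $y\in P$, one can compute weights $c(u,v)\ge0$ on the support of $y$, with $c(v,v)=0$, such that
\begin{enumerate}
\item[(a)] $\sum_uy_u\,c(u,v)\le C$ for all $v$, and
\item[(b)] every subset $S$ of the support with $\sum_{u\in S}c(u,v)<1$ for all $v\in S$ is sparse.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the order from Lemma~\ref{lem:far}. For $u\ne v$, set $c(u,v)=1$ if $u$ excludes $v$. Failing that, set $c(u,v)=w(u,v)/\tau$ if $u\prec v$ and $v$ does not exclude $u$. All other weights are $0$.

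In a set as in~(b), no link excludes another, so the set is sparse in this order. If $v$ does not cover $u$, then $D(u,v)\le d(u,v)+\ell_u+\ell_v\le3\max\{\ell_u,d(u,v)\}$. Thus $w(u,v)\le3^\alpha m_u/D(u,v)^\alpha$. Lemmas~\ref{lem:far} and~\ref{lem:near} now bound the sum in~(a) by $2+(4+16\cdot12^\alpha)/\tau$.
\end{proof}

\subsection{Rounding LP Solutions}

Let $s=\lceil\sqrt k\,\rceil$. Algorithm~\ref{alg:round} uses one conflict graph per channel for the small bundles. For the large bundles it uses a single graph, built from $\bar y=\frac1k\sum_jy^j$. This point lies in $P$ by convexity.

\begin{algorithm}[ht]
let $x^{(1)}$ be the part of $x$ on bundles with $|T|\le s$, and let $x^{(2)}=x-x^{(1)}$\;
compute weights $c_j$ from $y^j$ and $\bar c$ from $\bar y$ by Proposition~\ref{prop:graph}\;
\For{$l\in\{1,2\}$}{
 each $v$ independently draws $T_v=T$ with probability $x^{(l)}_{v,T}/(2Cs)$, and $T_v=\emptyset$ otherwise\;
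 for $l=1$, let $L_v=\sum_{j\in T_v}\sum_{u:\,j\in T_u}c_j(u,v)$\;
 for $l=2$, let $L_v=\sum_{u:\,T_u\ne\emptyset}\bar c(u,v)$\;
 simultaneously withdraw the bundles of all $v$ with $L_v\ge1$\;
}
output the allocation of larger value, with powers from Lemma~\ref{lem:suff}\;
\caption{Rounding with power control}\label{alg:round}
\end{algorithm}

\begin{theorem}\label{thm:pc}
From any solution $x$ of~\eqref{eq:lp}, a feasible allocation of value at least $b(x)/(8Cs)$ can be computed in deterministic polynomial time. Hence the auction with power control has an $O(\sqrt k)$-approximation in every metric space.
\end{theorem}

\begin{proof}
Both allocations are feasible by Proposition~\ref{prop:graph}(b) and Lemma~\ref{lem:suff}. Condition on $T_v=T\ne\emptyset$. For $l=1$, the expectation of $L_v$ is at most $|T|\cdot C/(2Cs)\le1/2$. For $l=2$, we have
\[
 \sum_{T'}x^{(2)}_{u,T'}\le\frac1s\sum_jy_u^j\le s\,\bar y_u,
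\]
so the expectation of $L_v$ is again at most $1/2$.

The welfare in round $l$ is at least $\sum_vb_{v,T_v}(1-L_v)$. The expectation of this expression is at least $b(x^{(l)})/(4Cs)$. It is a quadratic polynomial in the indicators of the draws, so the method of conditional expectations finds draws that attain this value. One of $x^{(1)}$ and $x^{(2)}$ carries at least half of $b(x)$.
\end{proof}

The same rounding gives $O(\sqrt k)$ for linear power. In that case the LP of~\cite{HM} imposes property~(a) directly on the affectance weights.

\section{Uniform Power}\label{sec:uniform}

We now fix $p_v=1$. We show that bundles of size at most $s$ can be rounded with a loss of $O(s\log n)$, and larger ones with a loss of $O(k/s)$. Balancing the two gives the result.

\subsection{Bounded Sets}

Link $v$ tolerates interference $1/(\beta\ell_v^\alpha)-\nu$. We delete links of negative tolerance. A tolerance of zero can be replaced by a small enough positive number without changing the feasible sets. Let $h_v\ge\beta\ell_v^\alpha$ be the reciprocal of the tolerance. Then $S$ is feasible if and only if $\sum_{u\in S\setminus\{v\}}h_v/d(s_u,r_v)^\alpha\le1$ for all $v\in S$. Define
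\[
 \Delta(u,v)=\max\{d(s_u,s_v)^\alpha,h_u,h_v\},\qquad a(u,v)=\frac{h_v}{\Delta(u,v)},\qquad A=\lceil2^\alpha\max\{1,1/\beta\}\rceil.
\]
We have $a(v,v)=1$ and $\Delta(u,v)\le A\max\{\Delta(u,z),\Delta(z,v)\}$. For a vector $y$ write $a(y,v)=\sum_uy_ua(u,v)$ and $|y|=\sum_uy_u$. Sets are identified with their incidence vectors. We use the constants
\[
 \lambda=4+8A,\qquad\gamma=A^2\lambda,\qquad\delta=4\gamma.
\]

\begin{definition}
A set $S$ is \emph{bounded} if $a(S,v)\le\lambda$ for all $v\in S$.
\end{definition}

Every feasible set is bounded, because $d(s_u,r_v)^\alpha\le(d(s_u,s_v)+\ell_v)^\alpha\le A\Delta(u,v)$.

\begin{lemma}\label{lem:block}
For every $U\subseteq V$ one can compute a bounded set $S\subseteq U$ with $a(S,v)\ge1$ for all $v\in U$.
\end{lemma}

\begin{proof}
Class $i$ consists of the links of $U$ with $2^i\le h_v<2^{i+1}$. Start with $S=\emptyset$ and treat the classes in increasing order. While the current class contains some $v\notin S$ with $a(S,v)<1$, or some $v\in S$ with $a(S,v)>4$, add or remove that link, respectively. Each step lowers
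\[
 \sum_{\{u,v\}\subseteq S,\ u\ne v}\frac1{\Delta(u,v)}-\sum_{v\in S}\frac2{h_v}
\]
by more than $2^{-i-1}$. This quantity can drop by at most $2n2^{-i}$ during the phase, so the phase ends within $4n$ steps. At that time all links of the class have $a(S,v)\ge1$, and those in $S$ have $a(S,v)\le4$.

Let $v$ be in class $i$, and let $S'$ be the final selection from a class $i'>i$. Choose $z\in S'$ minimizing $\Delta(z,v)$. Then $\Delta(u,z)\le A\Delta(u,v)$ for all $u\in S'$. Hence $a(S',v)\le4Ah_v/h_z\le8A2^{i-i'}$. All later classes together add at most $8A$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Given a bounded set $S$, a link $v$ and $\eta\in(0,1)$, one can compute $S'\subseteq S$ with $a(S\setminus S',v)\le\eta\,a(S,v)$ and
\[
 \sum_{u\in S'}a(z,u)\,a(u,v)\le\frac\gamma\eta\,a(z,v)\qquad\text{for all }z\in V.
\]
\end{lemma}

\begin{proof}
For $X\subseteq S$ let
\[
 g_X(z)=\sum_{u\in X}\frac{a(z,u)a(u,v)}{a(z,v)}=\sum_{u\in X}\frac{h_u}{\Delta(u,v)}\cdot\frac{\Delta(z,v)}{\Delta(z,u)}.
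\]
Since $S$ is bounded, $\sum_{z\in S}a(z,v)g_S(z)\le\lambda a(S,v)$. By Markov's inequality, $S'=\{z\in S\mid g_S(z)\le\lambda/\eta\}$ satisfies the first claim.

For the second we use the Ptolemy inequality
\[
 \Delta(z',u)\Delta(z,v)\le A^2\max\{\Delta(z',z)\Delta(u,v),\ \Delta(u,z)\Delta(z',v)\}.
\]
To verify it, assume by symmetry that $\Delta(z',z)$ is the smallest of the four factors on the right. Then $\Delta(z',u)\le A\Delta(u,z)$ and $\Delta(z,v)\le A\Delta(z',v)$.

Given $z$, choose $z'\in S'$ minimizing $\Delta(z',z)/\Delta(z',v)$. For $u\in S'$ the second term attains the maximum above. Thus $\Delta(z,v)/\Delta(z,u)\le A^2\Delta(z',v)/\Delta(z',u)$, and so $g_{S'}(z)\le A^2g_{S'}(z')\le\gamma/\eta$.
\end{proof}

\begin{corollary}\label{cor:dom}
Let $S$ be bounded and $y\ge0$. If $a(y,u)\ge\theta>0$ for all $u\in S$, then
\[
 a(S,v)\le\frac\delta\theta\,a(y,v)\quad\text{for all }v,\qquad\text{and}\qquad|S|\le\frac\delta\theta\,|y|.
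\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:sweep} with $\eta=1/2$ gives $\frac\theta2a(S,v)\le\sum_{u\in S'}a(y,u)a(u,v)\le2\gamma\,a(y,v)$. For the second claim, apply the first to an auxiliary link $v$ with $h_v$ so large that $a(u,v)=1$ for all $u$.
\end{proof}

\subsection{Solving the LP}

We need a subroutine that approximately maximizes a linear function over bounded sets. It is based on inequalities in the link variables $y_v$ and in additional variables $t_v$. Put
\[
 \Lambda=8\delta\lambda,\qquad H=16\gamma,\qquad\eta=\frac1{4\delta H},\qquad\epsilon=\frac\eta{4\gamma}.
\]
A \emph{test} at $v$ consists of a bounded set $Q$ and a vector $\sigma\ge0$ with $|\sigma|\le1$ such that
\[
 \sum_u\sigma_u\,a(z,u)\le\tfrac12a(z,v)\quad\text{for all }z,\qquad\sigma_u\ge\epsilon\,a(u,v)\quad\text{for all }u\in Q.
\]
With $U=\{v\}\cup\{o\mid a(Q,o)\ge1/2\}$, its inequality is
\begin{equation}\label{eq:test}
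 t_v\ \ge\ \sum_u\sigma_ut_u+\epsilon\sum_{o\in U}a(o,v)\,y_o.
\end{equation}

\begin{lemma}\label{lem:test}
Let $y$ be the incidence vector of a bounded set $S$, and let $t_u=\min\{\Lambda,a(S,u)\}$. Then~\eqref{eq:test} holds for every test.
\end{lemma}

\begin{proof}
If $a(S,v)\le\Lambda$, the right side is at most $(\frac12+\epsilon)a(S,v)\le t_v$.

Otherwise $t_v=\Lambda$ and $v\notin S$. Let $Q_1=\{u\in Q\mid a(S,u)\le\Lambda/2\}$. For $o\in S$, Corollary~\ref{cor:dom} gives $a(Q\setminus Q_1,o)\le(2\delta/\Lambda)\,a(S,o)\le1/4$. Hence $a(Q_1,o)\ge1/4$ for all $o\in S\cap U$. A second application gives $a(S\cap U,v)\le4\delta\,a(Q_1,v)$. Therefore
\[
 t_v-\sum_u\sigma_ut_u\ge\sum_{u\in Q_1}\sigma_u(\Lambda-t_u)\ge\frac{\epsilon\Lambda}2\,a(Q_1,v)\ge\epsilon\,a(S\cap U,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
Let $N=2n$. Given $y\in[0,1]^V$ and $t\in[0,\Lambda]^V$, one can find in polynomial time either a violated test or at most $2\Lambda N/\epsilon$ bounded sets that together contain each link $v$ exactly $\lfloor Ny_v\rfloor$ times.
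\end{lemma}

\begin{proof}
Give each link $\lfloor Ny_v\rfloor$ tokens. Apply Lemma~\ref{lem:block} to the links that still have a token, take one token from each member of the resulting set, and repeat. This yields bounded sets $S_1,\dots,S_J$ with $J\le nN$, and
\begin{equation}\label{eq:blocked}
 a(S_l,v)\ge1\qquad\text{whenever $v\in S_j$ and }l\le j.
\end{equation}
For each $j$ and each $v\in S_j$ we build one test. We show by induction on $j$ that, if none of these tests is violated, then $t_v\ge\epsilon j/(2N)$. As $t_v\le\Lambda$, this proves the lemma.

Let $i\le j$ be the largest index with $a(S_i,v)>H$, or $i=0$ if there is none. Since $S_j$ is bounded, $i<j$. If $i+1<j$, obtain $Q\subseteq S_{i+1}$ from Lemma~\ref{lem:sweep} with parameter $\eta$; otherwise let $Q=\emptyset$. If $i\ge1$, obtain $R\subseteq S_i$ from the same lemma with parameter $1/2$; otherwise let $R=\emptyset$. Set
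\[
 \sigma_u=a(u,v)\bigl(\epsilon\,\mathbf 1[u\in Q]+\omega\,\mathbf 1[u\in R]\bigr).
\]
For $i=0$ take $\omega=0$, and for $i\ge1$ choose $\omega$ so that $|\sigma|=1$. We have $\epsilon\,a(Q,v)\le\epsilon H\le1$, and $a(R,v)>H/2$ if $i\ge1$. So $0\le\omega\le2/H$. This is a test, because $\epsilon\gamma/\eta+2\gamma\omega\le1/2$.

We claim that $a(S_l\cap U,v)\ge1/2$ for $i<l\le j$. For $l=j$ this holds because $v\in U$. For $l<j$, every $o\in S_l\setminus U$ has $a(S_{i+1}\setminus Q,o)\ge1/2$ by~\eqref{eq:blocked}. Corollary~\ref{cor:dom} gives
\[
 a(S_l\setminus U,v)\le2\delta\,a(S_{i+1}\setminus Q,v)\le2\delta\eta H=1/2,
\]
and the claim follows from~\eqref{eq:blocked}.

Each link $o$ lies in at most $Ny_o$ of the sets. So the last term of~\eqref{eq:test} is at least $\epsilon(j-i)/(2N)$. If $i\ge1$, then $\sigma$ is a probability vector supported on sets $S_l$ with $i\le l<j$. By induction, $\sum_u\sigma_ut_u\ge\epsilon i/(2N)$. This is trivially true for $i=0$ as well. Adding the two bounds completes the induction.
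\end{proof}

\begin{lemma}\label{lem:oracle}
Given weights $\phi\ge0$, a bounded set whose weight is within a constant factor of the maximum can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $\phi_{\max}=\max_v\phi_v$, and try $W=2^i\phi_{\max}$ for $0\le i\le\log_2n$. Run the ellipsoid method on the points $(y,t)\in[0,1]^V\times[0,\Lambda]^V$ with $\phi\cdot y\ge W$, using Lemma~\ref{lem:cut} to separate. The tests it builds have encoding length polynomial in the instance, independently of the query point. So the run takes polynomial time. If some bounded set has weight at least $W$, then by Lemma~\ref{lem:test} the run cannot report infeasibility. It must therefore produce at most $2\Lambda N/\epsilon$ bounded sets of total weight at least $NW-n\phi_{\max}\ge NW/2$. One of them has weight at least $\epsilon W/(4\Lambda)$.
\end{proof}

For $x=(x_{v,T})\ge0$, write $x^j_v=\sum_{T\ni j}x_{v,T}$. Call $x$ \emph{admissible} if $\sum_Tx_{v,T}\le1$ for all $v$ and each $x^j$ is coordinatewise at most a convex combination of bounded sets. Feasible allocations are admissible.

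\begin{lemma}\label{lem:config}
An admissible $x$ with $b(x)=\Omega(\OPT)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use approximate separation as in~\cite{CV}. Maximizing $b(x)$ over admissible $x$ is an LP. Its dual minimizes $\sum_v\pi_v+\sum_j\psi_j$ over non-negative variables subject to
\[
 \pi_v+\sum_{j\in T}\phi_{v,j}\ge b_{v,T}\quad\text{for all }v,T,\qquad\psi_j\ge\sum_{v\in S}\phi_{v,j}\quad\text{for all $j$ and bounded }S.
\]
Add the constraint that the objective is at most $W$. Separate the first family by demand queries and the second by Lemma~\ref{lem:oracle}, whose ratio we call $C'$. A point that passes becomes dual feasible when $\psi$ is multiplied by $C'$. So the ellipsoid method reports infeasibility whenever $W<\OPT/C'$. Whenever it reports infeasibility, the primal restricted to the generated columns has value above $W$. A search over powers of two for $W$ finishes the proof.
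\end{proof}

\subsection{Rounding LP Solutions}

\begin{lemma}\label{lem:round}
Let $s\ge1$ and let $x$ be admissible. Suppose that every $(v,T)$ in its support satisfies $|T|\le s$ and $\sum_{j\in T}a(x^j,v)^2\le(4\delta s)^2$. Then a feasible allocation of value $\Omega(b(x)/s)$ can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
Call $u,v$ \emph{close} if $d(s_u,s_v)^\alpha\le2A\max\{h_u,h_v\}$. If they are not close, then $d(s_u,s_v)\ge2\ell_v$, and so
\begin{equation}\label{eq:notclose}
 h_v/d(s_u,r_v)^\alpha\le A\,a(u,v)\le1/2.
\end{equation}
A bounded set contains at most $2A^2\lambda$ links $u$ that are close to a given $v$ and have $h_u\ge h_v$. Indeed, if $z$ has the largest $h_z$ among them, then each of them has $a(u,z)\ge1/(2A^2)$.

Let each $v$ independently draw $T_v=T$ with probability $\zeta x_{v,T}/s$, for a small constant $\zeta$. For $j\in T_v$, let $Y_{v,j}$ count the other links $u$ that drew $j$, are close to $v$, and have $h_u\ge h_v$. Let $Z_{v,j}$ be the sum of $A^2a(u,v)a(u',v)$ over all ordered pairs of distinct links $u,u'$ that drew $j$ and are not close to $v$. Withdraw the bundle of $v$ if
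\[
 L_v:=\sum_{j\in T_v}(Y_{v,j}+2Z_{v,j})\ge1.
\]

No two close links remain on a common channel. If numbers in $[0,1/2]$ have sum above $1$, then their products over ordered pairs of distinct indices have sum above $1/2$. Together with~\eqref{eq:notclose}, this shows that the allocation is feasible.

Given $T_v=T$, the expectation of $L_v$ is at most
\[
 s\cdot\frac{2A^2\lambda\zeta}{s}+\frac{2A^2\zeta^2}{s^2}\sum_{j\in T}a(x^j,v)^2\le2A^2\lambda\zeta+32A^2\delta^2\zeta^2.
\]
This is at most $1/2$ for small $\zeta$. Now apply conditional expectations to the cubic polynomial $\sum_vb_{v,T_v}(1-L_v)$, as in Theorem~\ref{thm:pc}.
\end{proof}

\begin{theorem}\label{thm:uniform}
The auction with uniform power has a deterministic polynomial-time $O(\sqrt{k\log n})$-approximation in every metric space.
\end{theorem}

\begin{proof}
Take the solution from Lemma~\ref{lem:config} and split it at bundle size $s=\sqrt{k/\log_2n}$. Below, $x$ denotes the part under consideration.

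\emph{Bundles with $|T|>s$.} Let $\phi_v=\max_Tb_{v,T}$, which a demand query at price zero reveals. Then $b(x)\le\frac1s\sum_j\phi\cdot x^j$. So some bounded set has weight at least $(s/k)\,b(x)$, and Lemma~\ref{lem:oracle} finds a bounded set $S$ with a constant fraction of this weight. Apply Lemma~\ref{lem:round} to the incidence vector of $S$, with one channel, values $\phi_v$ and bundle size $1$. This gives a feasible subset with a constant fraction of the weight of $S$. Giving each of its members a most valuable bundle yields welfare $\Omega(s/k)\cdot b(x)$.

\emph{Bundles with $|T|\le s$.} This part is empty unless $s\ge1$. Write $|x|=\sum_{v,T}x_{v,T}$, so that $\sum_j|x^j|\le s|x|$. By Corollary~\ref{cor:dom}, a bounded set contains at most $\delta|x^j|/\theta$ links $v$ with $a(x^j,v)\ge\theta$. Since $x$ is admissible,
\[
 \sum_{v,T}x_{v,T}\cdot\bigl|\{j\in T\mid a(x^j,v)\ge\theta\}\bigr|\le\frac{\delta s|x|}\theta.
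\]
Let $M=4\delta s$ and integrate against $2\theta\,d\theta$ over $(0,M)$. This gives
\[
 \sum_{v,T}x_{v,T}\sum_{j\in T}\min\{a(x^j,v),M\}^2\le\frac{M^2}2\,|x|.
\]
So the pairs $(v,T)$ whose inner sum is below $M^2$ carry at least half of $|x|$. For these pairs no term is truncated. The restriction of $x$ to them therefore satisfies the hypothesis of Lemma~\ref{lem:round}.

Remove these pairs and repeat with the rest, which is still admissible. Initially $|x|\le n$, so after $\lceil\log_2n\rceil$ rounds the remaining mass is at most $1$. Its value is at most $\max_v\phi_v$, which a single bidder achieves. Rounding each piece and keeping the best result gives welfare $\Omega(b(x)/(s\log n))$.

The overall ratio is $O(k/s+s\log n)=O(\sqrt{k\log n})$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

Here each bidder knows only its own valuation, the geometry is public, and we count the bits written on a shared blackboard. Any algorithm with polynomially many demand queries has polynomial communication on our instances.

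\begin{theorem}\label{thm:lower}
Fix $\alpha>0$, $\beta>1$, $\xi\in[0,1)$ and $c_0\ge3$, and let the powers be $p_v=\ell_v^{\xi\alpha}$. There is an infinite family of networks with $k=(\log n)^{c_0+o(1)}$ on which every randomized algorithm that communicates $\mathrm{poly}(n,k)$ bits has approximation ratio at least
\[
 \sqrt{k\log n}\,\big/\,2^{O(\sqrt{\log\log n})}.
\]
For $c_0=3$ this is $k^{2/3-o(1)}$.
\end{theorem}

We reduce from set disjointness. In this problem $m$ players hold subsets of a set $\cC$. They are promised that the subsets are pairwise disjoint or have a common element. Deciding which case holds, with small constant error, requires $\Omega(|\cC|/m^2)$ bits~\cite{BJKS}. The reduction uses the following partitions.

\begin{lemma}\label{lem:part}
Let $e\ge4$ be an integer and $q=2^{e^2-3e}$. There is a ground set of size $K$, with $q^2\le K\le q^22^{4e}$, and a family of partitions $(B_1(c),\dots,B_q(c))_{c\in\cC}$ of it, with $\log_2|\cC|=q2^{3e}$, such that
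\[
 B_i(c)\cap B_{i'}(c')\ne\emptyset\qquad\text{whenever $i\ne i'$ and }c\ne c'.
\]
\end{lemma}

\begin{proof}
Identify $[q]$ with the group $G=\mathbb F_2^{e^2-3e}$. The grid $Y=\{0,\dots,2^e-1\}^e$ has $q2^{3e}$ points. Their squared Euclidean norms take at most $e2^{2e}\le2^{3e}$ values. So there are distinct points $z_g\in Y$, for $g\in G$, of equal norm.

Let $\cC$ be the power set of $Y$, and take $(Y+Y)\times G$ as the ground set. Its size is as claimed, since $|Y|\le|Y+Y|\le2^e|Y|$. Define
\[
 f_c(u)=\sum_{g:\ u-z_g\in c}g\ \in G,\qquad B_i(c)=\{(u,f_c(u)+i)\mid u\in Y+Y\}.
\]
Let $c\ne c'$ and $g=i+i'\ne0$. Choose $y$ in the symmetric difference $c\triangle c'$ maximizing $\langle y,z_g\rangle$, and put $u=y+z_g$. For $g'\ne g$ we have $\langle z_g-z_{g'},z_g\rangle>0$, and hence $u-z_{g'}\notin c\triangle c'$. Thus $f_c(u)+f_{c'}(u)=g$, that is, $f_c(u)+i=f_{c'}(u)+i'$.
\end{proof}

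\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $q$, $K$ and $\cC$ from Lemma~\ref{lem:part}, for large $e$. Let $t\ge q$ be $q^{(c_0-1)/2}$ rounded up to a power of two. Let $R=\log_2(qt)$, and let $F$ be the least integer with $F^{1-\xi}>KqRt$.

\emph{The network.} There are $q$ groups. Group $i$ has $N_i=t^RF^i$ \emph{sites}, namely $F^i$ sites of each \emph{type} $\sigma\in\mathbb Z_t^R$. A site of group $i$ consists of two points at distance $(\beta N_i)^{-1/\alpha}<1$. It carries $t$ identical links between these points, indexed by $\iota\in\mathbb Z_t$. Points of different sites have distance $1$, and $\nu=0$. A link of group $i$ has power $p_i=(\beta N_i)^{-\xi}$ and tolerates interference $N_ip_i$. For $i'>i$ we have $N_{i'}p_{i'}\ge F^{1-\xi}N_ip_i$. This gives three facts.
\begin{enumerate}
\item[(i)] Two links of one site cannot share a channel, since $\beta>1$.
\item[(ii)] Any set of links from distinct sites of one group can share a channel.
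\item[(iii)] A link of group $i$ cannot share a channel with $N_{i'}/(KqRt)$ or more links of a group $i'>i$.
\end{enumerate}

\emph{The channels.} The channels form disjoint copies of the ground set of Lemma~\ref{lem:part}. There is an \emph{outer} copy for each element of $[R]\times\mathbb Z_t$. Further, split $\mathbb Z_t$ into blocks of size $q/2$. For each group and each pair of distinct blocks there is an \emph{inner} copy, in which the $q$ indices of the two blocks are numbered $1,\dots,q$.

\emph{The valuations.} Consider a link of group $i$ with index $\iota$ at a site of type $\sigma$. For $c\in\cC$, its \emph{$c$-bundle} contains $B_i(c)$ from each outer copy $(r,\sigma_r+\iota)$, $r\in[R]$. It also contains $B_l(c)$ from each inner copy of group $i$ that involves $\iota$, where $l$ is the number of $\iota$ in that copy.

There are $qt$ players $(i,\iota)$. Each holds a set $X_{i,\iota}\subseteq\cC$ and acts for all links of group $i$ with index $\iota$. Such a link has value $1/N_i$ if it receives all of its $c$-bundle for some $c\in X_{i,\iota}$, and value $0$ otherwise. (Multiplying by $N_q$ makes the values integral.)

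\emph{If the sets have a common element $c$,} give every link its $c$-bundle. Each channel is then used by one group only, and by at most one link per site. By~(ii) the allocation is feasible. Its welfare is $qt$, the largest possible.

\emph{If the sets are pairwise disjoint,} we show that the welfare is at most $3$. In a feasible allocation, call the links of positive value \emph{winners}. We may assume that each winner holds exactly a $c$-bundle, with $c$ in its player's set. Two winners at one site would have different $c$ and different numbers in a common inner copy. They would share a channel, contradicting~(i). So each group contributes at most $1$.

Say that group $i$ \emph{claims} an outer copy if at least $N_i/(qRt)$ of its winners use that copy. Suppose that groups $i<i'$ claim the same copy. Fix a winner of group $i$ that uses it. By Lemma~\ref{lem:part}, this winner shares one of the $K$ channels of the copy with every winner of group $i'$ that uses the copy. This contradicts~(iii). So each outer copy is claimed at most once.

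There are $Rt$ outer copies. Hence the winners that use a copy not claimed by their own group contribute at most $1/q$ per group, and at most $1$ in total. Let $\varphi_{i,r}$ be the fraction of the copies $(r,\cdot)$ claimed by group $i$. All types are equally frequent, so the other winners of group $i$ contribute at most $t\prod_r\varphi_{i,r}$. For $i\ne i'$ we have $\varphi_{i,r}\varphi_{i',r}\le1/4$. Thus all groups but at most one have $\prod_r\varphi_{i,r}\le2^{-R}=1/(qt)$. These groups contribute at most $1$ more, and the exceptional group contributes at most $1$. This proves the bound of $3$.

\emph{Conclusion.} Consider an algorithm with ratio at most $qt/6$ in expectation. If the sets have a common element, its welfare exceeds $3$ with probability at least $3/(qt)$. The players can evaluate an allocation with $\mathrm{poly}(n,k)$ bits. So $O(qt)$ repetitions decide disjointness, which takes $|\cC|/q^{O(1)}$ bits.

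We have $F=q^{\Theta(1)}$ and hence $\log n=\Theta(q\log q)=\Theta(qe^2)$. On the other hand, $\log_2|\cC|=q2^{3e}$. The number of channels is
\[
 k=K\Bigl(Rt+q\binom{2t/q}2\Bigr)=qt^2\,2^{O(e)}=(\log n)^{c_0+o(1)}.
\]
So the algorithm communicates $(nk)^{\omega(1)}$ bits. Finally, $\sqrt{k\log n}\le qt\,2^{O(e)}$ and $e=O(\sqrt{\log\log n})$.
\end{proof}

\section{Mechanism Design}\label{sec:mech}

As in~\cite{HKV}, the geometry is public and the valuations are private.

\begin{theorem}\label{thm:mech}
With power control, there is a polynomial-time mechanism using demand queries that is truthful in expectation and has expected welfare $\Omega(\OPT/\sqrt k)$.
\end{theorem}

\begin{proof}
Let $x$ be an optimal solution of~\eqref{eq:lp} for the reported values, and let $g=8C\lceil\sqrt k\,\rceil$. Theorem~\ref{thm:pc} applies to arbitrary non-negative weights on the support of $x$. It returns a feasible allocation that uses only pairs $(v,T)$ from the support and has at least $1/g$ times the weight of $x$. Feasibility is preserved when bidders are dropped. Under these conditions, the decomposition of Carr and Vempala~\cite{CV}, in the packing form of Lavi and Swamy~\cite{LS}, writes $x/g$ as a convex combination of feasible allocations in polynomial time.

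Draw an allocation from this distribution, and charge each bidder $1/g$ times its VCG payment for~\eqref{eq:lp}. The constraints of that LP do not depend on the reports, so the fractional VCG mechanism is truthful. Each bidder's expected utility is $1/g$ times its utility in that mechanism. The expected welfare is $b(x)/g\ge\OPT/(\kappa g)$.
\end{proof}

\section{Open Problems}

For fixed powers with $0<\xi<1$, a gap remains between our lower bound of $\sqrt k(\log n)^{1/2-o(1)}$ and the upper bound $O(\sqrt k\log n)$ of~\cite{HHMW}. For uniform power, our algorithm solves its LP only approximately, so the method of Section~\ref{sec:mech} does not apply. It is open whether a truthful mechanism can match Theorem~\ref{thm:uniform}. We also do not know whether uniform power admits a ratio of $k^{2/3+o(1)}$ independently of $n$. Finally, the metric in Theorem~\ref{thm:lower} has unbounded doubling dimension, which leaves room for an $O(\sqrt k)$-approximation with uniform power in fading metrics.

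\end{document}
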